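# Optimal Quantizers, Loss Equivalence, and the Exact Price of a Surrogate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Khosravi and Ruan showed that two multiclass losses rank all quantizers alike exactly when their generalized entropies are affinely related. We give a sharp quantitative form of this theorem for a single family, that of all $m$-level quantizers. For every $m\ge4$ and every fixed prior, the worst-case approximation ratio of a quantizer optimized for a surrogate loss equals the relative condition number $\kappa$ of the two entropies. The best ratio that one quantizer can guarantee for both losses is $\sqrt\kappa$. The only exceptions occur when $m$-level quantization is lossless, and no smoothness is assumed. For every $m\ge2$ and every fixed prior, we also classify the pairs of losses that always share an optimal quantizer. One-bit quantizers admit equivalences that are not affine.

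## 1. Introduction

Consider predicting a label $Y\in[k]=\{1,\dots,k\}$, with prior $\pi$, from an observation $X$ that must first pass through a quantizer $\mathsf q$. For a loss $L$, the best risk attainable after quantization is
$$R_L(\mathsf q)=\inf_\gamma \mathbb E\,L(\gamma(\mathsf q(X)),Y).$$
It depends on $L$ only through the generalized entropy
$$H_L(p)=\inf_\alpha\sum_{y=1}^k p_yL(\alpha,y),\qquad p\in\Delta_k .$$

One often designs $\mathsf q$ with a convenient surrogate $L_1$ although the loss of interest is $L_2$. Write $H_i=H_{L_i}$. Duchi, Khosravi and Ruan [4, Theorems 1 and 2], extending the binary result of Nguyen, Wainwright and Jordan [6], proved that the two losses order all quantizers identically, for all distributions, if and only if
$$H_2-aH_1\ \text{ is affine for some } a>0. \tag{1}$$

Their proof of necessity compares the two coordinate projections of a space $[M]\times[M]$, with $M$ unbounded. A designer usually faces a different problem: the number $m$ of levels is fixed, the whole family $\mathcal Q_m$ of measurable maps $\mathcal X\to[m]$ is available, and only the optimum matters. The theorem does not say whether (1) is needed in that problem, or how much is lost when (1) fails. We answer both questions.

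### Outline and discussion of the contributions

Section 2 expresses the risk of a quantizer through the cost of merging sample points. Section 3 states the main results, which we prove in Section 4. Theorem 1 gives the exact worst-case price of a surrogate. Theorem 2 characterizes the losses with a common optimal quantizer, using sample spaces of only $m+1$ points, the smallest on which quantization is a constraint. It implies the theorems of [4] under a much weaker hypothesis (Corollary 2).

There is also a consequence for surrogate risk consistency. Recall that $L_1$ is *calibrated* for $L_2$ if, under every distribution, convergence to the Bayes $L_1$-risk implies convergence to the Bayes $L_2$-risk. Let $\mathcal G_m$ be the class of discriminants taking at most $m$ values. Say that an entropy *has at most $m$ pieces* if it is a minimum of $m$ linear functions.

**Corollary 1.** *Fix $m\ge3$ and a prior $\pi$ with positive entries. Let $L_2$ be bounded, with $H_2$ not affine, and let $L_1$ be calibrated for $L_2$. The following are equivalent.*

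1. *For every distribution with prior $\pi$, every sequence in $\mathcal G_m$ minimizing the $L_1$-risk over $\mathcal G_m$ also minimizes the $L_2$-risk over $\mathcal G_m$.*
2. *Either (1) holds or $H_1$ has at most $m$ pieces.*

The corresponding statement in [4, Corollary 1] requires consistency for every family of quantizers.

Besides [4, 6], the closest work is that of Zimmermann [11]. He derives (1) for $k=2$ and smooth, strictly concave entropies that select the same binary split from every set of candidates at every prior. Whitmeyer [10] identifies the cells of a piecewise affine value function from rankings of experiments. Tan and Zhang [9] prove regret bounds for losses with the zero-one entropy.

Optimizing over $\mathcal Q_m$ is a form of Bregman clustering [3], where curvature comparisons are a standard way to transfer approximation guarantees [1, 5]. Our upper bound $\kappa$ is that familiar argument. The contributions here are the matching lower bounds and the classification. Our use of triangles with parallel sides in Section 4.3 comes from the theory of Minkowski summands [8], and Lemma 2 is related to classical results on singular sets of convex functions [2].

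**Notation.** Losses are real-valued and bounded below, on an arbitrary action set. Their entropies are therefore concave and continuous on the simplex $\Delta_k$ [7, Theorem 10.2]. The prior $\pi$ always has positive entries. An *experiment* is a joint distribution of $(X,Y)$. We write $C=(0,\infty)^k$ and $t_+=\max\{t,0\}$.

## 2. Excess risk and merge costs

Let $\eta$ and $\eta_{\mathsf q}$ be the posterior distributions of $Y$ given $X$ and given $\mathsf q(X)$. The excess risk due to quantization is
$$\mathcal E_H(\mathsf q)=\mathbb E\,H(\eta_{\mathsf q})-\mathbb E\,H(\eta).$$
This is the statistical information, or multi-way $f$-divergence, that $\mathsf q$ destroys [4, Section 4.2]. It is linear in $H$, zero for affine $H$, and nonnegative for concave $H$. We abbreviate $\mathcal E_i=\mathcal E_{H_i}$ and $\mathcal E_i^\star=\min_{\mathcal Q_m}\mathcal E_i$.

The minimum exists on any sample space. Indeed, the risk is concave and weak\* continuous on the weak\* compact set of Markov kernels from $\mathcal X$ to $[m]$, whose extreme points are quantizers.

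To an entropy $H$ associate the convex, positively homogeneous function
$$F(v)=-(\mathbf 1\cdot v)\,H\big(v/(\mathbf 1\cdot v)\big).$$
A finite experiment is a list of *atoms* $v_x=(\mathbb P(X=x,Y=y))_{y\in[k]}$ with sum $\pi$, and
$$\mathcal E_H(\mathsf q)=\sum_xF(v_x)-\sum_zF\Big(\sum_{x:\,\mathsf q(x)=z}v_x\Big).$$
Define the cost of *merging* two atoms by
$$D_F(u,v)=F(u)+F(v)-F(u+v).$$
On $m+1$ points, every $\mathsf q\in\mathcal Q_m$ merges some pair. By subadditivity, $\mathcal E_H(\mathsf q)$ is at least the cost of that merge, with equality if $\mathsf q$ merges nothing else. Thus on $m+1$ points, optimal quantization amounts to finding a cheapest merge.

## 3. Comparison of loss functions

All quantizers tie under an affine entropy, so in Theorems 1 and 2 we assume that neither $H_1$ nor $H_2$ is affine.

### 3.1. The price of a surrogate

Define
$$a_*=\sup\{a\ge0: H_2-aH_1\text{ is concave}\},\qquad b_*=\inf\{b\ge0: bH_1-H_2\text{ is concave}\},$$
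with $\inf\varnothing=\infty$. Then $a_*<\infty$, $b_*>0$ and $a_*\le b_*$. The *relative condition number* is
$$\kappa=b_*/a_*\in[1,\infty].$$
Its logarithm is Hilbert's projective distance between the entropies, taken modulo affine functions. In particular, $\kappa=1$ is exactly condition (1).

**Definition 1.** The *surrogate price* $\rho_m(\pi)$ is the infimum of the finite $K\ge1$ such that, in every experiment with prior $\pi$, every $L_1$-optimal $\mathsf q\in\mathcal Q_m$ satisfies $\mathcal E_2(\mathsf q)\le K\mathcal E_2^\star$.

The *sharing price* $\sigma_m(\pi)$ is the infimum of the finite $K\ge1$ such that every experiment with prior $\pi$ admits some $\mathsf q\in\mathcal Q_m$ with $\mathcal E_i(\mathsf q)\le K\mathcal E_i^\star$ for both $i=1,2$.

**Theorem 1.** *Fix $m\ge4$ and a prior $\pi$.*

*(a) Unless $H_1$ has at most $m$ pieces, $\rho_m(\pi)=\kappa$.*

*(b) Unless $H_1+H_2$ has at most $m$ pieces, $\sigma_m(\pi)=\sqrt\kappa$.*

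*For $m=3$, the same statements hold for $\sup_\pi\rho_3(\pi)$ and $\sup_\pi\sigma_3(\pi)$. All the lower bounds hold already for experiments on $m+1$ points.*

The excluded cases are lossless. If $H$ has at most $m$ pieces, the quantizer reporting a piece active at $\eta$ has $\mathcal E_H=0$.

### 3.2. Losses with a common optimal quantizer

The qualitative question has an answer for every number of levels.

**Theorem 2.** *Fix $m\ge2$ and a prior $\pi$. The following are equivalent.*

*(i) In every experiment with prior $\pi$, some $\mathsf q\in\mathcal Q_m$ is optimal for both losses.*

*(ii) The same holds in every experiment with prior $\pi$ on $m+1$ points.*

*(iii) If $m\ge3$: either (1) holds or $H_1+H_2$ has at most $m$ pieces. If $m=2$: for some $a>0$, the function $H_2-aH_1$ is affine on every line through $\pi$.*

In particular, four-point experiments already decide universal equivalence. Both corollaries are proved in Appendix B.

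**Corollary 2.** *Fix a prior $\pi$. Condition (1) holds if and only if the losses order $\mathcal Q_3$ identically in every experiment with prior $\pi$ on at most four points. If $k=2$, or if either entropy is differentiable at $\pi$, then $\mathcal Q_2$ and three points suffice.*

### 3.3. Examples

**Example 1 (Logistic and zero-one losses).** Let $H_1$ be the Shannon entropy and $H_2(p)=1-\max_jp_j$. The kinks of $H_2$ give $b_*=\infty$. For every prior and every $m\ge4$, maximizing mutual information over $\mathcal Q_m$ therefore gives no finite approximation ratio for the excess probability of error.

**Example 2 (Brier and spherical scores).** Let $H_1(p)=1-\|p\|_2^2$ and $H_2(p)=1-\|p\|_2$. In a unit direction $v\perp\mathbf 1$, the ratio of second derivatives is
$$\frac{1-(p\cdot v)^2/\|p\|_2^2}{2\|p\|_2}.$$
Since $(p\cdot v)^2\le\|p\|_2^2-1/k$, the ratio has supremum $\sqrt k/2$, at the center, and infimum $1/(2k)$, at the vertices. Hence $\rho_m(\pi)=k^{3/2}$ and $\sigma_m(\pi)=k^{3/4}$ for all $m\ge4$ and all $\pi$.

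**Example 3 (A non-affine one-bit equivalence).** Let $H_1(p)=1-\max_jp_j$, and let $H_2(p)=\min_jp_j$, the entropy for the task of naming a class other than $Y$. Along $p=\mathbf 1/k+tv$,
$$H_2(p)-H_1(p)=2/k-1+t\,(\max_jv_j+\min_jv_j)$$
for both signs of $t$. At the uniform prior, the two losses thus order all one-bit quantizers identically. Yet (1) fails for $k\ge3$: both entropies vanish at the vertices, but only $H_2$ vanishes on the edges. So Corollary 2 needs three levels in general.

**Example 4 (The range of $m$ in Theorem 1(a) is sharp).** Let $k=2$, and identify a posterior with its first coordinate $p$. For $0\le j\le6$ put $t_j=(8+j)/16$, and let
$$H_1(p)=-\sum_j(p-t_j)_+,\qquad H_2(p)=-\sum_jw_j(p-t_j)_+,$$
where $w_2=3$, $w_5=1$ and the other $w_j$ equal $2$. Both entropies have eight pieces, and $\kappa=3$. We claim that $\rho_2(\pi)\le8/3$ for every $\pi$, and that $\rho_3(\pi)\le8/3$ at the uniform prior.

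Suppose that $\mathcal E_1(\mathsf q)\le\mathcal E_1(\mathsf q')$ and $\mathcal E_2(\mathsf q)>\frac83\mathcal E_2(\mathsf q')$. Then $\mathcal E_1(\mathsf q')>0$. Set
$$x_j=\frac{\mathbb E(\eta-t_j)_+-\mathbb E(\eta_{\mathsf q}-t_j)_+}{\mathcal E_1(\mathsf q')},\qquad x'_j=\frac{\mathbb E(\eta-t_j)_+-\mathbb E(\eta_{\mathsf q'}-t_j)_+}{\mathcal E_1(\mathsf q')}.$$
These numbers are nonnegative, and $\sum x_j\le\sum x'_j=1$. With $s=1-x_2$ and $s'=1-x_5'$, we get $3-s>\frac83(1+s')$, so $s+s'<1/3$.

The second difference of $x-x'$ is at least $1-3s-s'>0$ at $j=1,3$, and at least $2-2s-3s'>0$ at $j=5$. It is a positive multiple of $\mathbb E\Lambda_j(\eta_{\mathsf q'})-\mathbb E\Lambda_j(\eta_{\mathsf q})$, where $\Lambda_j\ge0$ is the tent function on $(t_{j-1},t_{j+1})$. Thus $\eta_{\mathsf q'}$ takes three distinct values above $1/2$. This is impossible with two levels, or with three levels and mean $1/2$.

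## 4. Proof of Theorems 1 and 2

**Proof (upper bounds and sufficiency).** If $\kappa<\infty$, then $a_*\mathcal E_1\le\mathcal E_2\le b_*\mathcal E_1$. Let $\mathsf q_i$ be optimal for $L_i$. Then
$$\mathcal E_2(\mathsf q_1)\le b_*\mathcal E_1(\mathsf q_1)\le b_*\mathcal E_1(\mathsf q_2)\le\kappa\,\mathcal E_2^\star,$$
so $\rho_m\le\kappa$. Also $\mathcal E_2(\mathsf q_1)\mathcal E_1(\mathsf q_2)\le\kappa\,\mathcal E_1^\star\mathcal E_2^\star$, so one of $\mathsf q_1,\mathsf q_2$ shows that $\sigma_m\le\sqrt\kappa$.

In Theorem 2, (i) clearly implies (ii). Assume (iii). Under (1) we have $\mathcal E_2=a\mathcal E_1$. If $H_1+H_2$ has at most $m$ pieces, some quantizer has $\mathcal E_1+\mathcal E_2=0$. For $m=2$, the values of $\eta_{\mathsf q}$ lie on a line through $\pi$, so $\mathcal E_2-a\mathcal E_1$ is constant on $\mathcal Q_2$. Each case gives (i). ∎

The converses take three steps. We first pass to limiting experiments, in which the prior imposes only a mild constraint. We then construct experiments with just two cheap merges, which the losses value as differently as possible. This proves Theorem 1, and Theorem 2 for $m\ge4$. A separate argument treats $m=2,3$.

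### 4.1. Subgradients and limiting experiments

Let $F_i$ correspond to $H_i$, and put
$$F=F_1+F_2,\qquad G=F_2,\qquad \mathcal K=\{p:\ p\cdot u\le F(u)\text{ for all }u\in C\}.$$
Let $\Omega\subset C$ be the cone of points where $F$ is differentiable, which has full measure, and let $\Gamma=\nabla F(\Omega)$. We use the following consequences of standard convex analysis [7, Sections 23–25].

**(F1)** For $v\in C$, the set $\partial F(v)=\{p\in\mathcal K:p\cdot v=F(v)\}$ is a nonempty compact face of $\mathcal K$. The map $\partial F$ is locally bounded and has closed graph. We have $D_F(u,v)=0$ exactly when $\partial F(u)\cap\partial F(v)\ne\varnothing$, and the intersection is then $\partial F(u+v)$.

**(F2)** As $M\to\infty$, we have $F(Mz+e)=MF(z)+\max_{p\in\partial F(z)}p\cdot e+o(1)$. The same holds for $G$.

**(F3)** For $g\in\Gamma$ fix $v_g\in\Omega$ with gradient $g$. Then $g\cdot v_g>p\cdot v_g$ for every other $p\in\mathcal K$. So $g$ is an extreme point of $\mathcal K$, and no three points of $\Gamma$ are collinear. Since $F(u)=\sup_{g\in\Gamma}g\cdot u$, the entropy $H_1+H_2$ has at most $m$ pieces exactly when $|\Gamma|\le m$.

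**(F4)** We have $\partial F=\partial F_1+\partial G$. Moreover, $\partial F(u)\subset\partial F(v)$ implies $\partial G(u)\subset\partial G(v)$, because a sum of linear minorants of $F_1$ and $G$ is tight at $v$ only if both are. Thus $G$ is differentiable on $\Omega$, and $\bar g:=\nabla G(v)$ depends only on $g=\nabla F(v)$. The same holds for $F_1$. In particular, if $H_1+H_2$ has at most $m$ pieces, so does each $H_i$.

For $u\in C$ and $g\in\Gamma$ define
$$B_F(u,g)=F(u)-g\cdot u,\qquad B_G(u,g)=G(u)-\bar g\cdot u .$$
Then $0\le B_G\le B_F$ and $0\le D_G\le D_F$. For a linear combination $\Psi$ of $F$ and $G$, define $B_\Psi$ and $D_\Psi$ by linearity.

**Definition 2.** A finite set $S\subset\Gamma$ is *admissible* if it contains $\nabla F(x)$ and $\nabla F(\pi-x)$ for some $x$ with $x,\pi-x\in\Omega$. A *configuration* consists of an admissible $S$ and vectors $u_1,\dots,u_n\in C$, where $n\ge1$ and $|S|+n=m+1$. Its *merges* are the pairs $(u_i,u_j)$ with $i<j$, of cost $D(u_i,u_j)$, and the pairs $(u_i,g)$ with $g\in S$, of cost $B(u_i,g)$.

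Elements of $S$ represent atoms much heavier than the $u_i$. The next lemma makes this precise. We defer its proof, and that of Lemma 2, to Appendix A.

**Lemma 1.** *For every configuration there is a sequence of experiments with prior $\pi$, whose $m+1$ atoms are indexed by its members, with the following property. After the costs in each experiment are multiplied by a suitable positive number, the $F$- and $G$-costs converge to those of the configuration, while the $F$-cost of merging two atoms indexed by $S$ tends to infinity.*

### 4.2. Experiments with two cheap merges

Call $z\in C$ a *kink* if $\partial F(z)$ is a nondegenerate segment $[g,h]$. By (F4), $\partial G(z)$ is then a translate of $\theta[g,h]$, where $\theta\in[0,1]$ depends only on the segment.

Suppose that $g\in\Gamma$. Then $\bar g$ lies in $\partial G(z)$ and maximizes $p\cdot v_g$ there, so $\partial G(z)=[\bar g,\bar g+\theta(h-g)]$. By (F2), as $M\to\infty$,
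$$B_F(Mz+e,g)\to((h-g)\cdot e)_+,\qquad B_G(Mz+e,g)\to\theta\,((h-g)\cdot e)_+ . \tag{2}$$

Let $\Psi=\beta_1F+\beta_2G$. A *smooth site* of $\Psi$ is a point $z\in\Omega$ such that
$$\text{every neighborhood of } z \text{ contains } u,u' \text{ with } D_\Psi(u,u')<0. \tag{3}$$
A *kink site* of $\Psi$ is a kink with $\beta_1+\beta_2\theta<0$. Kink sites also satisfy (3), since $D_\Psi(Mz+e,Mz-e)\to(\beta_1+\beta_2\theta)\,|(h-g)\cdot e|$.

**Lemma 2.** *If $\Psi$ is not convex, then it has a kink site, or it has smooth sites at which $\nabla F$ takes infinitely many values.*

Write $d_1,d_2$ for the $F_1$- and $F_2$-costs of a merge, and $d=d_1+d_2$.

**Proposition 1.** *Let $m\ge4$, $|\Gamma|>m$, $a_*<a<b<b_*$ and $s,s',\epsilon>0$. There is an experiment with prior $\pi$ on $m+1$ points, having merges $A$ and $A'$, such that after a common rescaling of all costs:*

1. *$d_2(A)>b\,d_1(A)$ and $d_2(A')<a\,d_1(A')$;*
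2. *$|d(A)-s|<\epsilon$ and $|d(A')-s'|<\epsilon$;*
3. *every other merge has $d>s+s'-\epsilon$.*

*For $m=3$ the same holds for some prior.*

**Proof.** The inequalities are strict, so by Lemma 1 it suffices to construct a configuration satisfying them. Neither $\Psi=bF_1-F_2$ nor $\Psi'=F_2-aF_1$ is convex. Property 1 says that $A$ has negative $\Psi$-cost and $A'$ has negative $\Psi'$-cost.

By Lemma 2, choose sites $z$ of $\Psi$ and $z'$ of $\Psi'$, with faces $\Phi=\partial F(z)$ and $\Phi'=\partial F(z')$. We use a smooth site only when infinitely many gradients are available. By (F3), we can then choose its gradient outside the other face. If both sites are kinks, then $\theta>b/(1+b)$ at $z$ and $\theta<a/(1+a)$ at $z'$, so $\Phi\ne\Phi'$.

The two faces are therefore disjoint, or are segments sharing exactly one endpoint. From here on, the roles of $(\Psi,z,s)$ and $(\Psi',z',s')$ are interchangeable.

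**Case 1: the faces are disjoint.** We may assume that $\Phi\ne\partial F(\pi)$. We first find $u_j\to z$ and admissible sets $S_j$, each equal to $\{g_j\}$ or $\{g_j,c_j\}$, such that
$$B_\Psi(u_j,g_j)<0,\qquad \operatorname{dist}(g_j,\Phi)\to0,\qquad \liminf_j B_F(u_j,c_j)>0. \tag{4}$$
Conditions on $c_j$ are void when it is absent. Scale $z$ so that $x=\pi-2z\in C$.

Suppose that $D_F(x,z)>0$. By (3), choose $u_j,u_j'\to z$ with $D_\Psi(u_j,u'_j)<0$. After a small perturbation, both $v_j=u_j+u_j'$ and $\pi-v_j$ lie in $\Omega$. Let $g_j$ and $c_j$ be their respective gradients. Since
$$D_\Psi(u_j,u_j')=B_\Psi(u_j,g_j)+B_\Psi(u'_j,g_j),$$
we may assume that the first term is negative. The limit points of $g_j$ lie in $\Phi$. Those of $c_j$ lie in $\partial F(x)$, which is disjoint from $\Phi$. This gives (4).

Suppose instead that $D_F(x,z)=0$. By (F1), $\partial F(\pi)$ is a proper face of $\Phi$. Thus $\Phi=[g,h]$ with $\partial F(\pi)=\{g\}$, and $\{g\}$ is admissible. Take $S_j=\{g\}$ and $u_j=z+e/j$ with $(h-g)\cdot e>0$. Then (2) gives (4) for large $j$.

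If $z'$ is smooth, choose it again and pass to a subsequence so that its gradient lies outside $\Phi$ and differs from every $c_j$. This is possible because, of any two candidate gradients, one differs from $c_j$ infinitely often.

At most four points of $\Gamma$ lie in $\Phi\cup\Phi'$, so there is $T\subset\Gamma\setminus(\Phi\cup\Phi')$ with $|T|=m-3$. By (4), $B_F(u_j,g_j)$ is positive and tends to zero. Fix a large $j$, write $g=g_j$ and $c=c_j$, and set $u=s\,u_j/B_F(u_j,g)$. Then $g\notin T\cup\Phi'$, the merge $A=(u,g)$ has $F$-cost $s$ and negative $\Psi$-cost, and
$$F(u)-p\cdot u>s+s'\qquad\text{for all }p\in T\cup\Phi'\cup\{c\}. \tag{5}$$

We construct $A'$ in one of two ways.

- *If $c\in\Phi'$,* then $z'$ is a kink with face $[c,h']$. Take $S=\{g,c\}\cup T$, with vectors $u$ and $w=Mz'+e$, where $(h'-c)\cdot e=s'$. Let $A'=(w,c)$ and $M\to\infty$.
- *Otherwise,* extend $S_j$ by elements of $T$ to a set $S$ of size $m-2$. By (3), take $w_l,w_l'\to z'$ with $D_{\Psi'}(w_l,w_l')<0$. Use the vectors $u,w,w'$, where $(w,w')=s'(w_l,w_l')/D_F(w_l,w_l')$. Let $A'=(w,w')$ and $l\to\infty$.

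In both constructions, the $F$-cost of $A'$ tends to $s'$ and its $\Psi'$-cost is eventually negative. In the first, this follows from (2).

The vector $w$ tends to infinity in the direction of $z'$, so $B_F(w,p)\to\infty$ for $p\in S\setminus\Phi'$. For $p\in\partial F(u+w)$ we have $D_F(u,w)\ge F(u)-p\cdot u$, and such $p$ accumulate only in $\Phi'$. By (5), eventually $D_F(u,w)>s+s'$. The same applies to $w'$, and (5) covers the remaining merges of $u$.

**Case 2: $\Phi=[h,g]$ and $\Phi'=[h,g']$.** By (F1), $z+z'\in\Omega$ has gradient $h$. Since $|\Gamma|>3$, the open cone on which $F$ exceeds all three linear functions $g,h,g'$ is nonempty. Choose $x$ in it with $x,\pi-x\in\Omega$. The admissible set $S_0=\{\nabla F(x),\nabla F(\pi-x)\}$ contains at most one of $g,h,g'$. By symmetry, assume that $g'\notin S_0$.

Extend $S_0$ to a set $S$ consisting of $m-2$ points of $\Gamma\setminus\{g,h,g'\}$ and exactly one of $g,h$. Use the vectors $u=Mz+e$ and $w=Mz'+e'$, where $(g'-h)\cdot e'=s'$ and $M\to\infty$. By (F2), $B(u+w,h)\to0$. Hence, for both $F$ and $G$,
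$$D(u,w)=B(u,h)+B(w,h)+o(1). \tag{6}$$

- *If $h\in S$,* choose $(g-h)\cdot e=s$, and take $A=(u,h)$ and $A'=(w,h)$. By (2) and (6), $D_F(u,w)\to s+s'$.
- *If $g\in S$,* choose $(h-g)\cdot e=s$, and take $A=(u,g)$ and $A'=(u,w)$. Now $B(u,h)\to0$, so the costs of $A'$ are $B(w,h)+o(1)$.

In both situations, (2) gives properties 1 and 2. Every merge not yet mentioned joins $u$ to a point outside $\Phi$, or $w$ to a point outside $\Phi'$, so its $F$-cost tends to infinity.

**The case $m=3$.** In Case 1, choose $u_j,u_j'$ by (3) with $v_j\in\Omega$, and take the prior proportional to $v_j$. Then $S_j=\{g_j\}$ is admissible and no $c_j$ is needed. In Case 2, take the prior proportional to $z+z'$ and $S_0=\{h\}$. The rest is unchanged. ∎

**Proof of the lower bounds in Theorem 1.** We may assume that $\kappa>1$. Fix $a_*<a<b<b_*$.

For (a), apply Proposition 1 to $(H_1,\delta H_2)$ with $\delta>0$, thresholds $\delta a,\delta b$, and $s=1$, $s'=1+2\epsilon$. By (F4), $H_1+\delta H_2$ has more than $m$ pieces. In terms of the original costs, $A$ minimizes $d_1+\delta d_2$. Any merge $A^*$ minimizing $d_1$ therefore has $d_2(A^*)\ge d_2(A)$. Properties 1 and 2 give
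$$d_2(A)>\frac{1-\epsilon}{\delta+1/b},\qquad \mathcal E_2^\star\le d_2(A')<\frac{1+3\epsilon}{\delta+1/a}.$$
Letting $\epsilon,\delta\to0$ yields the lower bound $b/a$.

For (b), put $K=\sqrt{b/a}$ and apply Proposition 1 with $s=1+b$ and $s'=(1+a)K$. Then
$$d_1(A)<1+\epsilon,\quad d_2(A)>b-\epsilon,\quad d_1(A')>K-\epsilon,\quad d_2(A')<b/K+\epsilon .$$
By property 3, every other merge also has $d_1>K-\epsilon$ or $d_2>b-\epsilon$. So every quantizer has $\mathcal E_1>K-\epsilon$ or $\mathcal E_2>b-\epsilon$, while $\mathcal E_1^\star<1+\epsilon$ and $\mathcal E_2^\star<b/K+\epsilon$. Letting $\epsilon\to0$ yields the lower bound $K$.

Finally, let $a\downarrow a_*$ and $b\uparrow b_*$. ∎

Part (b) also proves that (ii) implies (iii) in Theorem 2 when $m\ge4$.

### 4.3. Two and three levels

Let $m\in\{2,3\}$ and assume (ii). On $m+1$ points, some merge is cheapest for both $F_1$ and $F_2$. Hence every $F$-cheapest merge is $G$-cheapest. By Lemma 1,
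$$\text{in a configuration, a uniquely } F\text{-cheapest merge is } G\text{-cheapest.} \tag{7}$$

Call distinct $g,h\in\Gamma$ *matched* if $\bar g-\bar h=\mu(g-h)$ for some $\mu$. Evaluating at $v_g$ shows that $\mu\ge0$.

**Lemma 3.** *(a) Let $S$ be admissible with $|S|=m$. If $g$ and $h$ are exactly the two maximizers of $p\cdot u$ over $p\in S$ for some $u\in C$, then they are matched.*

*(b) Let $S$ be admissible with $|S|=m-1$, and let $g\in S$ and $c\in\Gamma$. If $c\cdot u>g\cdot u=\max_{p\in S}p\cdot u$ for some $u\in C$, then $c$ and $g$ are matched.*

**Proof.** For (a), apply (7) to $S$ and one vector $u'$ near $u$. If $(g-h)\cdot u'>0$, then $(\bar g-\bar h)\cdot u'\ge0$, and likewise with the signs reversed. So $\bar g-\bar h$ vanishes on an open part of the hyperplane $(g-h)^\perp$.

For (b), $g$ is the unique maximizer in $S$ on the open segment from $u$ to $v_g$, and $c-g$ changes sign on that segment. Apply (a) to $S\cup\{c\}$. ∎

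**Lemma 4.** *Let $\phi>0$ and $\psi$ be locally Lipschitz and positively homogeneous on a connected open cone. If $\nabla\psi$ is a multiple of $\nabla\phi$ almost everywhere, then $\psi/\phi$ is constant.*

**Proof.** Where $\nabla\psi=\lambda\nabla\phi$, Euler's identity gives $\psi=\lambda\phi$. Thus $\nabla(\psi/\phi)=0$ almost everywhere. ∎

**Lemma 5.** *Let $S$ be admissible with $|S|=m-1$. If $|S|=2$, assume that its elements are matched. Put $\phi=\min_{g\in S}B_F(\cdot,g)$ and $\psi=\min_{g\in S}B_G(\cdot,g)$. Then $\psi=\lambda\phi$ on $C$ for a constant $\lambda$.*

**Proof.** An element attaining $\phi(u)$ also attains $\psi(u)$, and $0\le\psi\le\phi$. Let $U=\{\phi>0\}$. Almost every $u\in U$ lies in $\Omega$ and has a unique minimizer $g\in S$. By Lemma 3(b), $c=\nabla F(u)$ is matched with $g$. So $\nabla\psi(u)=\bar c-\bar g$ is a multiple of $\nabla\phi(u)=c-g$. By Lemma 4, $\psi/\phi$ is constant on each component of $U$.

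Take $u,w$ in different components, each with a unique minimizer in $S$. The segment between them leaves $U$. Thus, for some $g\in S$, the sublinear function $\chi=B_F(\cdot,g)$ vanishes at a positive combination of $u$ and $w$. After exchanging them if necessary, $\chi(u+tw)=0$ for some $t\in(0,1]$. Then $\chi(u+w)\le(1-t)\chi(w)$, and
$$D_F(u,w)\ge\chi(u)+t\chi(w)>\min\{\phi(u),\phi(w)\}.$$
Applying (7) to $S,u,w$ shows that $\phi(u)<\phi(w)$ implies $\psi(u)\le\psi(w)$, and symmetrically. This holds for all positive rescalings of $u$ and $w$, so the constants on the two components agree. ∎

**Three levels.** Let $m=3$ and $|\Gamma|\ge4$. Suppose, for a contradiction, that $G-\lambda F$ is nonlinear for every $\lambda$. Let $S=\{g,h\}$ be any admissible set of size two, and put
$$\Pi=\{u\in C:g\cdot u=h\cdot u\},\qquad U=\{u\in C:F(u)>\max(g\cdot u,h\cdot u)\}.$$
Both sets are nonempty by (F3).

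*Step 1: $g$ and $h$ are matched.* If $c\cdot u<g\cdot u$ for some $c\in\Gamma\setminus S$ and $u\in\Pi$, this follows from Lemma 3(a).

Otherwise $c-g$ is nonnegative on $\Pi$ for every $c\in\Gamma\setminus S$. It is in fact positive there, since a zero would make it vanish on all of $(g-h)^\perp$, and $c,g,h$ would be collinear. By Lemma 3(b), each such $c$ is matched with both $g$ and $h$. Moreover, $U$ is the union of the convex sets $\{u\in C:c\cdot u>\max(g\cdot u,h\cdot u)\}$. All of these contain $\Pi$, so $U$ is connected.

Apply Lemma 4 on $U$ to $B_F(\cdot,g)$ and $B_G(\cdot,g)$, and again with $h$. Differentiating at $v_c$ gives constants $\lambda_1,\lambda_2$ with
$$\bar c-\bar g=\lambda_1(c-g),\qquad\bar c-\bar h=\lambda_2(c-h)\qquad\text{for all }c\in\Gamma\setminus S.$$
There are at least two such $c$, so $\lambda_1=\lambda_2$. Subtraction shows that $g$ and $h$ are matched.

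*Step 2: $\partial F=[g,h]$ on $\Pi$.* Write $\bar g-\bar h=\mu(g-h)$. Lemma 5 gives
$$G(u)=\lambda F(u)+(\mu-\lambda)\,((g-h)\cdot u)_++\text{a linear function of }u, \tag{8}$$
and $\mu\ne\lambda$ by assumption.

Suppose that $u\in\Pi\cap U$. Choose $v\in\Omega$ with $g\cdot v>h\cdot v$, so close to $u$ that $c=\nabla F(v)$ satisfies $c\cdot u>h\cdot u$. By Lemma 3(b), $c$ and $h$ are matched. Differentiating the identity of Lemma 5 at $v$ gives $\bar c-\bar g=\lambda(c-g)$, whence
$$\bar c-\bar h=\lambda(c-g)+\mu(g-h).$$
This is not a multiple of $c-h$, because $c-g$ and $g-h$ are linearly independent. Therefore $\Pi\cap U=\varnothing$.

Now let $u\in\Pi$. Then $g,h\in\partial F(u)$. For any $p\in\partial F(u)$, the linear function $g-p$ is nonnegative on $\Pi$ and zero at $u$, so $p$ lies on the line through $g$ and $h$. Both are extreme in $\mathcal K$, so $p\in[g,h]$.

*Step 3: a second pair.* Choose $x\in U$ with $x,\pi-x\in\Omega$. There is an admissible pair $S'=\{g',h'\}$ containing $\nabla F(x)$, and $S'\ne S$. By Step 2, its wall $\Pi'$ is disjoint from $\Pi$. The two walls thus cut $C$ into at most three convex regions. Subtracting the two instances of (8),
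$$(\lambda-\lambda')F(u)=(\mu'-\lambda')((g'-h')\cdot u)_+-(\mu-\lambda)((g-h)\cdot u)_++\text{a linear function of }u.$$
The right side is not differentiable on $\Pi$, so $\lambda\ne\lambda'$. Then $F$ is linear on each region, contradicting $|\Gamma|\ge4$. Hence some $G-\lambda F$ is linear.

**Two levels.** Let $m=2$. On the open box $J=C\cap(\pi-C)$ define
$$V(x)=D_F(x,\pi-x),\qquad W(x)=D_G(x,\pi-x).$$
We show that $W=\lambda V$ for a constant $\lambda$. If $\pi\in\Omega$, then Lemma 5 with $S=\{\nabla F(\pi)\}$ shows that some $G-\lambda F$ is linear, which suffices. Assume that $\pi\notin\Omega$.

By Fubini's theorem in cylindrical coordinates about $\pi$, almost every $x\in J$ has the following properties: $x$ and $y=\pi-x$ lie in $\Omega$, the span $P$ of $x$ and $\pi$ is a plane, and almost every point of $P\cap C$ lies in $\Omega$.

Fix such an $x$ with $V(x)>0$. Then $g=\nabla F(x)$ and $h=\nabla F(y)$ differ, and Lemma 3(a) gives $\bar g-\bar h=\mu(g-h)$. That is, $\nabla W(x)=\mu\nabla V(x)$.

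Put $\phi=B_F(\cdot,h)$ and $\psi=B_G(\cdot,h)$. Let $P_+$ be the open part of $P\cap C$ on the same side of the ray through $\pi$ as $x$. For $x'\in P_+\cap\Omega$, the prior is a positive combination of $x'$ and $y$. So $\nabla F(x')$ equals $h$ or is matched with it.

The zero set of $\phi$ is a convex cone containing $y$, so $P_+\cap\{\phi>0\}$ is connected. By Lemma 4 in the plane $P$, the ratio $\psi/\phi$ is constant on this set, and its value at $x$ is $\mu$. Since $0\le\psi\le\phi$, we get $\psi=\mu\phi$ on $P_+$, and by continuity at $\pi$. Therefore
$$W(x)=\psi(x)-\psi(\pi)=\mu\,(\phi(x)-\phi(\pi))=\mu V(x).$$
It follows that $\nabla(W/V)=0$ almost everywhere on $\{V>0\}$.

Take distinct $p,p'\in\partial F(\pi)$. Then $(p-p')\cdot\pi=0$ and $V(x)\ge(p-p')\cdot x$. Thus $W/V$ equals a constant $\lambda$ on the convex set $\{x\in J:(p-p')\cdot x>0\}$. The symmetry $x\mapsto\pi-x$ and continuity extend $W=\lambda V$ to $J$.

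**Conclusion.** The identity $W=\lambda V$ says exactly that $(1-\lambda)H_2-\lambda H_1$ is affine on every line through $\pi$. For $m=3$ and $|\Gamma|\ge4$, we showed that such a function is affine, so the identity holds in that case too.

A concave function that is affine on every line through $\pi$ coincides with a supporting affine function. Since neither entropy is affine, neither of the nonnegative functions $W$ and $V-W$ vanishes identically. Thus $0<\lambda<1$, and (iii) holds with $a=\lambda/(1-\lambda)$. This proves Theorem 2. ∎

## 5. Discussion

Two quantitative questions remain. First, Example 4 shows that the surrogate price can be smaller than $\kappa$ for two levels, and for three levels at a fixed prior. We have not determined its value in those cases. Second, our prices are multiplicative, and the experiments that approach them may have small excess risk. The worst-case additive regret over $\mathcal Q_m$ is a different quantity, which our results do not determine.

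## Appendix A. Proofs of the auxiliary lemmas

### A.1. Proof of Lemma 1

Let $S_0=\{\nabla F(x),\nabla F(\pi-x)\}\subset S$ witness admissibility. Suppose first that $S=S_0$. For small $\tau>0$, use the atoms
$$\tau u_1,\ \dots,\ \tau u_n,\qquad x-\tau\sum_iu_i,\qquad \pi-x .$$
If $|S_0|=1$, combine the last two atoms into one. In that case (F1) shows that $\pi\in\Omega$, with the same gradient as $x$.

Divide all costs by $\tau$ and let $\tau\to0$. Homogeneity and differentiability give the stated limits. If $|S_0|=2$, the remaining cost diverges because $D_F(x,\pi-x)>0$.

In general, replace each $g\in S\setminus S_0$ by an additional vector $Mv_g$, and apply the case just proved. As $M\to\infty$, (F2) gives $D(u_i,Mv_g)\to B(u_i,g)$ for both $F$ and $G$. For $h\in S$ distinct from $g$, the costs $D_F(Mv_g,Mv_h)$ and $B_F(Mv_g,h)$ are positive multiples of $M$. A diagonal sequence completes the proof. ∎

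### A.2. Proof of Lemma 2

Since $\Psi$ is continuous and not convex, we can choose linear coordinates $(t,y)\in\mathbb R\times\mathbb R^{k-1}$, a compact interval $I$ and an open ball $O$, with $I\times O\subset C$, such that $\Psi(\cdot,y)$ is not convex on $I$ for any $y\in O$.

For each $s\in\mathbb R$, the function
$$\varphi_s(y)=\min_{t\in I}\{F(t,y)-st\}$$
is convex on $O$, and so is differentiable almost everywhere. By Fubini's theorem, we can fix $y$ such that $\varphi_s$ is differentiable at $y$ for all $s$ outside a null set $Z$. If $t\in I$ and $(s,p)\in\partial F(t,y)$, the subgradient inequality gives $p\in\partial\varphi_s(y)$. Hence
$$\text{for } s\notin Z,\ \text{at most one point of }\partial F(t,y)\text{ has first coordinate }s. \tag{9}$$

Let $f=F(\cdot,y)$. The projection of $\partial F(t,y)$ on the first coordinate is $\partial f(t)$. Let $\mu_F\ge\mu_G\ge0$ be the second-derivative measures of $F(\cdot,y)$ and $G(\cdot,y)$ on the interior of $I$. The negative part $\nu$ of $\beta_1\mu_F+\beta_2\mu_G$ is nonzero and absolutely continuous with respect to $\mu_F$.

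Suppose that $\nu$ has an atom at $t$. Then $\partial f(t)$ is a nondegenerate interval. A convex set of dimension at least two with this projection would have nontrivial fibers over an interval, contradicting (9). So $(t,y)$ is a kink. Its parameter is $\theta=\mu_G\{t\}/\mu_F\{t\}$, which satisfies $\beta_1+\beta_2\theta<0$.

Suppose instead that $\nu$ has no atoms. Then $f$ is differentiable $\nu$-almost everywhere. For a Borel set $E$, the value $\mu_F(E)$ is the Lebesgue measure of $\partial f(E)$. Given any finite set $N$, we can therefore choose $t$ in the support of $\nu$ such that $f'(t)$ exists and lies outside $Z\cup N$. By (9), $(t,y)\in\Omega$.

On no neighborhood of $t$ is $\Psi(\cdot,y)$ convex, or equivalently midpoint convex. By homogeneity, this gives (3). Since $N$ was arbitrary, these smooth sites have infinitely many gradients. ∎

## Appendix B. Proofs of the corollaries

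### B.1. Proof of Corollary 1

Assume the first statement. If $H_1$ is affine, it has one piece. Otherwise, let $\mathsf q\in\mathcal Q_m$ be $L_1$-optimal, and choose $\gamma_n$ such that the $L_1$-risk of $\gamma_n\circ\mathsf q$ tends to $R_{L_1}(\mathsf q)$. The $L_2$-risk then tends to its infimum over $\mathcal G_m$, so $\mathsf q$ is also $L_2$-optimal. Theorem 2 and (F4) give the second statement.

Conversely, if $H_1$ has at most $m$ pieces, the infimal $L_1$-risk over $\mathcal G_m$ is the Bayes risk, and calibration applies directly.

Now assume (1). We may take $L_1\ge0$. Define the pointwise regrets
$$r_i(\alpha,p)=\sum_yp_yL_i(\alpha,y)-H_i(p).$$
Suppose that $r_1(\alpha_n,p_n)\to0$ and $p_n\to p$. Since $p\le(1+o(1))p_n$ coordinatewise and $H_1$ is continuous, $r_1(\alpha_n,p)\to0$. Calibration with constant $X$ gives $r_2(\alpha_n,p)\to0$. Boundedness of $L_2$ then gives $r_2(\alpha_n,p_n)\to0$. By compactness of $\Delta_k$, it follows that $r_2\to0$ uniformly as $r_1\to0$.

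Let $\gamma_n\circ\mathsf q_n$ be an $L_1$-minimizing sequence in $\mathcal G_m$. Then $\mathcal E_1(\mathsf q_n)\to\mathcal E_1^\star$ and $\mathbb E\,r_1(\gamma_n(\mathsf q_n(X)),\eta_{\mathsf q_n})\to0$. The first limit transfers to $L_2$ by (1). The second transfers by the preceding paragraph, Markov's inequality and boundedness of $r_2$. ∎

### B.2. Proof of Corollary 2

Sufficiency is immediate. For necessity, suppose first that one entropy is affine. Then all one-bit quantizers tie for both losses, so the other entropy is affine on every line through $\pi$, and hence affine.

Otherwise, Theorem 2 with $m=2$ gives $a>0$ such that $H_2-aH_1$ is affine on every line through $\pi$. This is (1) when $k=2$. If either entropy is differentiable at $\pi$, the other has two-sided directional derivatives there and is also differentiable [7, Theorem 25.2]. Then $H_2-aH_1$ equals its tangent at $\pi$, and (1) holds.

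In general, Theorem 2 with $m=3$ leaves only the case $|\Gamma|\le3$. By (F4), $\Xi=F_2-aF_1$ is then linear on each of the at most three open convex cells of $F$. It satisfies $\Xi(x)+\Xi(\pi-x)=\Xi(\pi)$ on $J$, so $\nabla\Xi(x)=\nabla\Xi(\pi-x)$ almost everywhere.

If $\Xi$ were nonlinear, some value of its gradient would occur on exactly one cell. That cell would contain both $x$ and $\pi-x$ for some $x\in J$, and hence would contain $\pi/2$. Then $H_2-aH_1$ would be affine near $\pi$. Being affine on every line through $\pi$, it would be affine everywhere, a contradiction. ∎
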